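# A short proof of the Aida–Naganuma error expansion, with the sharp remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aida and Naganuma proved that the error of Milstein-type schemes for Gaussian rough differential equations equals the Jacobian times an explicit weighted sum, up to a smaller remainder. We give a short proof of their general theorem and of their theorem for fractional Brownian motion (fBm). We pull the scheme back by the exact flow, which removes the rough part of the recursion. For fBm the argument improves the remainder exponent from $5H-\frac32$ to $4H-1$, which is optimal.

## 1. Setting and results

### 1.1 The equation and the schemes

Fix $\frac13<H\le\frac12$ and put $r=2H-\frac12$. Let $B$ be a continuous centred Gaussian process on $[0,1]$ with values in $\mathbb R^\nu$ and $B_0=0$. Its components are independent, and their covariances have two-dimensional $\frac1{2H}$-variation at most $C|t-s|^{2H}$ on each square $[s,t]^2$. An fBm with Hurst parameter $H$ is an example. Let $\mathbf B=(B,\mathbb B)$ be the geometric lift.

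Let $\sigma=(V_1,\dots,V_\nu)\in C_b^4$ and $b=V_0\in C_b^2$ be vector fields on $\mathbb R^n$, and let $\phi_{s,t}$ be the flow of
$$dY=\sigma(Y)\,d\mathbf B+b(Y)\,dt .$$
Write $\phi_t=\phi_{0,t}$, $Y_t=\phi_t(\xi)$ and $J_t=D\phi_t(\xi)$.

Put $B^0_t=t$. For a word $v$ in the letters $0,\dots,\nu$, let $B^v_{s,t}$ be the iterated integral, with $B^\emptyset=1$. Define $V_{av}=DV_v\,V_a$ for a letter $a$. The weight $|v|$ counts each nonzero letter once and each zero twice. The indices $i,j,l$ run over $1,\dots,\nu$ and are summed when repeated. Thus the words of weight 3 are $ijl$, $0i$, $i0$, and $V_v\in C_b^{4-|v|}$ for $1\le|v|\le3$.

Let $h=2^{-m}$ and $D_m=h\mathbb Z\cap[0,1]$. We suppress $m$ from the notation. Write $X_{s,t}=X_t-X_s$ for a path $X$, and
$$\|X\|_\gamma=\max_{s<t\text{ in }D_m}\frac{|X_{s,t}|}{(t-s)^\gamma}.$$
This seminorm increases with $\gamma$. One-step variables are written $X_{[u]}$, for $u\in D_m\setminus\{1\}$. In particular $B^v_{[u]}=B^v_{u,u+h}$.

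We consider schemes with $\hat Y_0=\xi$ and
$$\hat Y_{u+h}=\hat Y_u+\sum_{1\le|v|\le2}V_v(\hat Y_u)B^v_{[u]}+c(\hat Y_u)d_{[u]}+\hat\epsilon_{[u]}. \tag{1}$$
Here $c\,d=c_{ij}d^{ij}$ with vector fields $c_{ij}\in C_b^3$, and $d_{[u]}$, $\hat\epsilon_{[u]}$ are random. Define
$$I_t=\sum_{u+h\le t}J_u^{-1}c(Y_u)d_{[u]},\qquad R_t=\hat Y_t-Y_t-J_tI_t .$$
Put $d_t=\sum_{u<t}d_{[u]}$. Let $\mathcal K$ be the finite family of grid paths $K_t=\sum_{u<t}K_{[u]}$ with
$$K_{[u]}=B^v_{[u]}\quad(|v|=3)\qquad\text{or}\qquad K_{[u]}=d^{ij}_{[u]}B^l_{[u]} .$$
Fix $H^-\in(\frac13,H)$. Let $\Omega_m$ be the event that $|B_{s,t}|\le\frac12|t-s|^{H^-}$ and $|\mathbb B_{s,t}|\le\frac12|t-s|^{2H^-}$ whenever $|t-s|\le h$.

The **four standard schemes** have $c_{ij}=V_{ij}$. Three are explicit, with $\hat\epsilon=0$:

- Milstein: $d_{[u]}=0$.
- Implementable Milstein: $d_{[u]}=\frac12B_{[u]}\otimes B_{[u]}-\mathbb B_{[u]}$.
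- First-order Euler: $d_{[u]}=\frac12\mathbb E[B_{[u]}\otimes B_{[u]}]-\mathbb B_{[u]}$.

They are extended to $t\in[u,u+h]$ by replacing $u+h$ with $t$. The fourth is Crank–Nicolson. On $\Omega_m$, for $m$ above a deterministic threshold, it is the unique solution of
$$\hat Y_t=\hat Y_u+\tfrac12\sum_{a=0}^\nu\big(V_a(\hat Y_u)+V_a(\hat Y_t)\big)B^a_{u,t},\qquad t\in[u,u+h]. \tag{2}$$
Off $\Omega_m$ one sets $\hat Y\equiv\xi$. It has the same $d$ as implementable Milstein, and (1) defines its $\hat\epsilon$.

Throughout, $G$ denotes a random variable with all moments finite that does not depend on $m$. It may change from line to line.

### 1.2 Previous results

Liu and Tindel [LT] obtained the almost sure rate $r$, up to an arbitrarily small loss, and the limit law of the error for the first-order Euler scheme. The strongest remainder estimate I know in this setting is the following.

**Theorem (Aida–Naganuma [AN, Theorem 2.16, Corollary 2.18, Theorem 2.20]).**

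(a) Let $\beta=H^-$ satisfy $4\beta-1>r$. Let $\varepsilon_0,\varepsilon_1,\varepsilon_2>0$ and $\lambda_1,\lambda_2>1-\beta$. Assume, on the grid:

- **(A1)** $|d_{s,t}|\le G\min\{h^{\varepsilon_0}|t-s|^{2\beta},\,h^{\varepsilon_1}|t-s|^{\lambda_1}\}$.
- **(A2)** $|\hat\epsilon_{[u]}|\le Gh^{3\beta}$. For some bounded Lipschitz $\varphi_{ijl},\psi_i$, on $\Omega_m$,
$$|\hat\epsilon_{[u]}-\varphi_{ijl}(\hat Y_u)B^{ijl}_{[u]}-\psi_i(\hat Y_u)hB^i_{[u]}|\le Ch^{4\beta}.$$
- **(A3)** $h^{-r}\|I\|_\beta$ is bounded in every $L^p$.
- **(A4)** $|K_{s,t}|\le Gh^{r+\varepsilon_2}|t-s|^{\lambda_2}$ for $K\in\mathcal K$.

Then $h^{-r-\varepsilon}\max_{D_m}|R|\to0$ almost surely and in every $L^p$, $p<\infty$, for
$$\varepsilon<\min\{3\beta-1,\ 4\beta-1-r,\ \varepsilon_1,\ \varepsilon_2\}.$$

(b) The same holds for $\sup_{[0,1]}|R|$ if (1) is extended to $t\in[u,u+h]$ with $|d_{u,t}|\le G|t-u|^{2\beta}$ and $|\hat\epsilon_{u,t}|\le G|t-u|^{3\beta}$.

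(c) For fBm and the four schemes, the conclusion of (b) holds for all $\varepsilon<3H-1$.

In dimension one, exact rates for Milstein schemes are due to Gradinaru–Nourdin [GN] and Ueda [U]. León, Liu and Tindel [LLT] proved weak convergence of the first-order Euler scheme at every rate below $4H-1$.

### 1.3 What is new

Write $X\prec Z$, or $X=O_\prec(Z)$, if for every $\kappa>0$ there is a $G$ such that
$$|X|\le Gh^{-\kappa}Z$$
almost surely, uniformly in $m$ and in all time and space variables. This variant of stochastic domination [EKY] is transitive and respects sums and products. If $X\prec h^a$, then $h^{-a'}\sup|X|\to0$ almost surely and in every $L^p$, for each $a'<a$.

**Theorem A.** Let $\beta\in(\frac13,H]$ satisfy $4\beta-1>r$, and let $\varepsilon_1,\varepsilon_2>0$. Assume:

- **(H1)** $d_{[u]}\prec h^{2\beta}$ and $\hat\epsilon_{[u]}=\sum_{|v|=3}W_v(\hat Y_u)B^v_{[u]}+O_\prec(h^{4\beta})$, for fixed bounded Lipschitz $W_v$.
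- **(H2)** $\|K\|_{1-\beta}\prec h^{r+\varepsilon_2}$ for $K\in\mathcal K$.
- **(H3)** $\|d\|_{1-\beta}\prec h^{\varepsilon_1}$ and $\|I\|_\beta\prec h^r$.

Then
$$\max_{D_m}|R|\prec h^{r+\varepsilon_*},\qquad \varepsilon_*=\min\{4\beta-1-r,\ \varepsilon_1,\ \varepsilon_2\}.$$
The same bound holds for $\sup_{[0,1]}|R|$ if also

- **(H4)** $\hat Y_t-\hat Y_u-\sigma(\hat Y_u)B_{u,t}\prec h^{2\beta}$ for $t\in[u,u+h]$.

**Theorem B.** For fBm and each of the four schemes,
$$\sup_{[0,1]}|R|\prec h^{4H-1}.$$
For every $H\in(\frac13,\frac12]$, the exponent cannot be increased, already for the Milstein scheme.

Theorem A contains (a) and (b), as we check in Section 2. Theorem B extends (c) to all $\varepsilon<2H-\frac12$, a strictly larger range when $H<\frac12$.

The proof in [AN] is the only earlier one I know. It interpolates between the solution and the scheme by a family of discrete rough equations. It then proves a priori bounds for this family, proves integrability of its discrete Jacobians and their inverses, and compares these with $J$ through expansions of arbitrarily high order.

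None of those steps is needed here. The path $z_t=\phi_t^{-1}(\hat Y_t)$ is driven only by the small paths $d$ and $K$, so Young's estimate controls it (Section 4). The only rough equation we estimate is the exact one, together with its linearisation (Section 3). For fBm, one elementary inequality replaces the covariance estimates that [AN] imports, and we also prove the required bound on $I$ (Section 5). No result from [AN] or [LT] is used.

The pull-back is the classical Alekseev–Gröbner variation of constants; see [BBL, DFJS] for related rough path identities. Lemma 1 follows Davie's method [D]. Discrete sewing for weighted sums follows [LT]. Iterating a self-improving bound is also a step in [AN].

## 2. Tools

For $\alpha\in(\frac13,H)$ define the control
$$\omega(s,t)=\|B\|^{1/\alpha}_{1/\alpha\text{-var};[s,t]}+\|\mathbb B\|^{1/(2\alpha)}_{1/(2\alpha)\text{-var};[s,t]}+(t-s).$$
Write $\delta A_{s,u,t}=A_{s,t}-A_{s,u}-A_{u,t}$. We use four standard facts, none of which concerns numerical schemes. For the first three see [FV, FH].

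**(T1) The lift.** We have $\omega(s,t)\le G(t-s)$ and $|B^v_{s,t}|\le C\omega(s,t)^{|v|\alpha}$ for $|v|\le3$. The $B^v_{s,t}$ are the $L^2$ limits of the iterated integrals of the dyadic piecewise linear approximations of $B$.

**(T2) Well-posedness.** The flow exists, is $C^1$ in space, and its derivative solves the linearised equation. Solutions satisfy their second-order expansion with remainder $O(|t-s|^{3\alpha})$. We need no bound on the constant.

**(T3) Sewing.** Suppose $A=O(\omega^{\theta'})$ for some $\theta'>1$, and $|\delta A_{s,u,t}|\le M\omega(s,t)^\theta$ with $\theta>1$. Then $|A|\le C_\theta M\omega^\theta$.

**(T4) Greedy partitions** ([CLL], in the form of [FR, Corollary 2 and Remark 2]). For each $\eta>0$, the interval $[0,1]$ splits into a random number $N$ of intervals with $\omega\le\eta$, where $\mathbb P(N>k)\le C_1e^{-C_2k^{4H}}$. Hence $C^N$ has all moments for every $C>0$. The term $t-s$ in $\omega$ costs only a deterministic number of extra points. This fact is also used in [AN].

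We add two elementary observations.

**Union bound.** Suppose that for each $m$ we have at most $h^{-2}$ variables $X$, each with a deterministic $a_X>0$ such that $\|X\|_{L^p}\le C_pa_X$ for all $p$. Then $X\prec a_X$. Indeed, for large $p$,
$$\mathbb E\sup_{m,X}\big(h^\kappa|X|/a_X\big)^p\le C_p^p\sum_mh^{\kappa p-2}<\infty .$$

**Bisection.** If $|\delta A_{s,u,t}|\le M(t-s)$ on the grid, then
$$\Big|A_{s,t}-\sum_{s\le u<t}A_{u,u+h}\Big|\le mM(t-s). \tag{3}$$
Indeed, $m$ rounds of bisection at grid points reduce $[s,t]$ to single cells, and each round costs at most $M(t-s)$. Note that $m\prec1$. Taking $A_{s,t}=f_sX_{s,t}$, for which $\delta A_{s,u,t}=-f_{s,u}X_{u,t}$, gives Young's estimate:
$$\Big\|\sum_{u<\cdot}f_uX_{u,u+h}\Big\|_{1-\beta}\prec(|f_0|+\|f\|_\beta)\,\|X\|_{1-\beta}. \tag{4}$$

**Theorem A implies (a) and (b).** Take $\alpha\in(H^-,H)$. Off $\Omega_m$, (T1) gives $1\le Gh^{\alpha-H^-}$. Taking powers,
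$$\mathbf 1_{\Omega_m^c}\prec h^a\quad\text{for every }a. \tag{5}$$
Now (H1) follows from (A1), (A2), (5) and the identity $hB^i_{[u]}=B^{0i}_{[u]}+B^{i0}_{[u]}$. Since $\lambda_1,\lambda_2>1-\beta$, (H2) and (H3) follow from (A4), (A1), (A3) and the union bound. The hypothesis of (b) gives (H4).

## 3. The exact flow

Let $\|g\|_{\rm Lip}$ be the supremum norm of $g$ plus its Lipschitz constant. This norm is submultiplicative.

**Lemma 1.** There are deterministic $\eta,C>0$ such that, whenever $\omega=\omega(s,t)\le\eta$,
$$\|\phi_{s,t}-\mathrm{id}-V_iB^i_{s,t}\|_{\rm Lip}+\|D\phi_{s,t}-\mathrm{Id}-DV_iB^i_{s,t}\|_{\rm Lip}\le C\omega^{2\alpha}, \tag{6}$$
$$\Big\|\phi_{s,t}-\mathrm{id}-\sum_{1\le|v|\le3}V_vB^v_{s,t}\Big\|_\infty\le C\omega^{4\alpha}. \tag{7}$$

*Proof.* Work on an interval $[s_0,t_0]$ with $\omega(s_0,t_0)\le\eta\le1$. The pair $y_t=(x_t,U_t)=(\phi_{s_0,t}(x),D\phi_{s_0,t}(x))$ solves $dy=F(y)\,d\mathbf B+F_0(y)\,dt$, where
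$$F(x,U)=(\sigma(x),D\sigma(x)U),\qquad F_0(x,U)=(b(x),Db(x)U).$$
Stop when $|U|$ first reaches 2. On the convex set $\{|U|\le2\}$ we have $F\in C_b^3$ and $F_0\in C_b^1$. Put $F_2=DF\,F$ and
$$y^\sharp_{s,t}=y_{s,t}-F(y_s)B_{s,t},\qquad y^\natural_{s,t}=y^\sharp_{s,t}-F_2(y_s)\mathbb B_{s,t}-\int_s^tF_0(y_u)\,du .$$
Chen's identity and Taylor's formula give
$$\begin{aligned}\delta y^\natural_{s,u,t}&=\big[F(y_u)-F(y_s)-F_2(y_s)B_{s,u}\big]B_{u,t}+\big[F_2(y_u)-F_2(y_s)\big]\mathbb B_{u,t}\\&=\big(P_1y^\sharp_{s,u}+P_2[y_{s,u},F(y_s)B_{s,u}]\big)B_{u,t}+(P_3y_{s,u})\mathbb B_{u,t}.\end{aligned} \tag{8}$$
Here $P_1,P_2,P_3$ are the integrals over $\theta\in[0,1]$ of $DF$, $(1-\theta)D^2F$ and $DF_2$, evaluated at $y_s+\theta y_{s,u}$. They are bounded Lipschitz functions of $(y_s,y_u)$.

Let $M=\sup|y^\natural|/\omega^{3\alpha}$, which is finite by (T2). By definition,
$$\frac{|y_{s,t}|}{\omega^\alpha}+\frac{|y^\sharp_{s,t}|}{\omega^{2\alpha}}\le C(1+\eta^\alpha M). \tag{9}$$
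So (8) and (T3) give $M\le C(1+\eta^\alpha M)$. For small $\eta$ we get $M\le C$ and $|U-\mathrm{Id}|\le\frac12$. In particular, the stopping never occurs.

Let $\bar y$ be the solution started from $(\bar x,\mathrm{Id})$. Put $L=\sup|y-\bar y|$ and $\bar M=\sup|y^\natural-\bar y^\natural|/\omega^{3\alpha}$. By definition,
$$\frac{|y_{s,t}-\bar y_{s,t}|}{\omega^\alpha}+\frac{|y^\sharp_{s,t}-\bar y^\sharp_{s,t}|}{\omega^{2\alpha}}\le C(L+\eta^\alpha\bar M). \tag{10}$$
Subtracting the two copies of (8) and applying (T3) gives $\bar M\le C(L+\eta^\alpha\bar M)$. Also $L\le|x-\bar x|+C\eta^\alpha(L+\bar M)$ by (10). For small $\eta$ it follows that $L+\bar M\le C|x-\bar x|$. Now (9) and (10), taken at $(s_0,t_0)$, give (6).

For (7), put $T_{s,t}=x_{s,t}-\sum_{1\le|v|\le3}V_v(x_s)B^v_{s,t}$. The bounds just proved give $|T|\le C\omega^{3\alpha}$. By Chen's identity,
$$\delta T_{s,u,t}=\sum_{1\le|v|\le3}\Big[V_v(x_u)-\sum_{0\le|w|\le3-|v|}V_{wv}(x_s)B^w_{s,u}\Big]B^v_{u,t}.$$
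Expand $V_v\in C_b^{4-|v|}$ around $x_s$ to order $3-|v|$. Using $|T_{s,u}|\le C\omega^{3\alpha}$ and $B^iB^j=B^{ij}+B^{ji}$, we see that the bracket is at most $C\omega^{(4-|v|)\alpha}$. Hence $|\delta T|\le C\omega^{4\alpha}$, and (T3) gives (7). ∎

For a diffeomorphism $\phi$ and a vector field $g$, let $\phi^*g=(D\phi)^{-1}(g\circ\phi)$. Write
$$\tilde g_t=\phi_t^*g,\qquad g'=(Dg\,V_i-DV_i\,g)_{1\le i\le\nu},\qquad \tilde g'_t=\phi_t^*(g').$$

**Lemma 2.** Each $\phi_{s,t}$ is a diffeomorphism. With $\ell=\max(t-s,h)^H$, we have $B^v_{s,t}\prec\ell^{|v|}$ for $|v|\le3$, and
$$\|D\phi_{s,t}\|_{\rm Lip}+\|D(\phi_{s,t}^{-1})\|_{\rm Lip}+\|(D\phi_{s,t})^{-1}\|_{\rm Lip}\prec1, \tag{11}$$
$$\Big\|\phi_{s,t}-\mathrm{id}-\sum_{1\le|v|\le3}V_vB^v_{s,t}\Big\|_\infty\prec\ell^4, \tag{12}$$
$$\|(D\phi_{s,t})^{-1}-\mathrm{Id}+DV_iB^i_{s,t}\|_{\rm Lip}\prec\ell^2. \tag{13}$$
For a fixed vector field $g$,
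$$\|\tilde g_t\|_{\rm Lip}\prec1,\quad\|\tilde g_t-\tilde g_s\|_\infty\prec\ell\qquad\text{if $g$ is bounded Lipschitz}, \tag{14}$$
$$\|\tilde g_t-\tilde g_s\|_{\rm Lip}\prec\ell\qquad\text{if }g\in C_b^2, \tag{15}$$
$$\|\tilde g_t-\tilde g_s-\tilde g'_sB_{s,t}\|_{\rm Lip}\prec\ell^2\qquad\text{if }g\in C_b^3. \tag{16}$$

*Proof.* Shrink $\eta$ so that (6) gives $\|D\phi_{s,t}-\mathrm{Id}\|_{\rm Lip}\le\frac12$ when $\omega\le\eta$. Such a map is the identity plus a contraction, hence a diffeomorphism. Its derivative and the derivative of its inverse have Lip norm at most 4.

By (T4), every $\phi_{s,t}$ is a composition of at most $N$ such maps. Apply
$$\|D(f\circ g)\|_{\rm Lip}\le\|Df\|_{\rm Lip}\,(1+\|Dg\|_\infty)\,\|Dg\|_{\rm Lip},$$
adding one inner factor $g$ at a time. This bounds the first two terms of (11) by $20^N$. The third is bounded by $C^N$, since $(D\phi)^{-1}=D(\phi^{-1})\circ\phi$. Also $\|\phi_{s,t}-\mathrm{id}\|_\infty\le CN$.

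The left sides of (6) and (7) are therefore always at most $G$. So these inequalities hold also when $\omega>\eta$, with $G$ in place of $C$. Now $\omega^\alpha\le Gh^{\alpha-H}\ell$, and $\alpha<H$ is arbitrary. This gives $B^v_{s,t}\prec\ell^{|v|}$ and (12), and shows that the left side of (6) is $\prec\ell^2$. Then (13) follows from
$$U^{-1}-\mathrm{Id}+(U-\mathrm{Id})=U^{-1}(U-\mathrm{Id})^2 .$$

Put $\chi=\phi_{s,t}-\mathrm{id}$, so that $\|\chi\|_{\rm Lip}\prec\ell$. If $g$ is Lipschitz, then $\|g\circ\phi_{s,t}-g\|_\infty\prec\ell$. For smoother $g$,
$$g\circ\phi_{s,t}-g=\int_0^1Dg(\mathrm{id}+\theta\chi)\chi\,d\theta=Dg\,\chi+\int_0^1(1-\theta)D^2g(\mathrm{id}+\theta\chi)[\chi,\chi]\,d\theta .$$
In Lip norm this is $O_\prec(\ell)$ if $g\in C_b^2$, and it is $Dg\,V_iB^i_{s,t}+O_\prec(\ell^2)$ if $g\in C_b^3$.

Together with (13), this gives $\phi_{s,t}^*g=g+O_\prec(\ell)$ in the norms of (14) and (15), and $\phi_{s,t}^*g=g+g'B_{s,t}+O_\prec(\ell^2)$ in that of (16). Finally $\phi_t^*=\phi_s^*\phi_{s,t}^*$, and by (11) the linear map $\phi_s^*$ has operator norm $\prec1$ for both norms. ∎

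## 4. The pull-back and the proof of Theorem A

For $t\in D_m$ define
$$z_t=\phi_t^{-1}(\hat Y_t),\qquad S_t=\sum_{u<t}\big(\tilde c_u(z_u)-\tilde c_u(\xi)\big)d_{[u]} .$$
Since $\tilde c_u(\xi)=J_u^{-1}c(Y_u)$, we have $I_t+S_t=\sum_{u<t}\tilde c_u(z_u)d_{[u]}$.

**Proposition 3.** Theorem A holds with (H3) replaced by the following assumption: for some $\gamma\in[\beta,1-\beta]$,
$$\|I\|_\gamma\prec h^r,\qquad\|S\|_\gamma\prec h^{\varepsilon_1}\|z\|_\gamma . \tag{17}$$

*Proof.* **Step 1: the equation for $z$.** By (1), (H1) and (12), the local error $e_u=\hat Y_{u+h}-\phi_{u,u+h}(\hat Y_u)$ satisfies
$$e_u=c(\hat Y_u)d_{[u]}+\sum_{|v|=3}(W_v-V_v)(\hat Y_u)B^v_{[u]}+O_\prec(h^{4\beta}).$$
In particular $e_u\prec h^{2\beta}$. The flow property gives $z_{u+h}=\phi_{u+h}^{-1}\big(\phi_{u+h}(z_u)+e_u\big)$. By (11), the chain rule and (13),
$$\begin{aligned}z_{u+h}-z_u&=D\phi_{u+h}(z_u)^{-1}e_u+O_\prec(h^{4\beta})\\&=D\phi_u(z_u)^{-1}\big(\mathrm{Id}-DV_l(\hat Y_u)B^l_{[u]}\big)e_u+O_\prec(h^{4\beta}).\end{aligned}$$
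Substituting for $e_u$,
$$z_{u+h}-z_u=\tilde c_u(z_u)d_{[u]}+\sum_{K\in\mathcal K}\tilde a^K_u(z_u)K_{[u]}+O_\prec(h^{4\beta}). \tag{18}$$
Here $a^K=W_v-V_v$ if $K_{[u]}=B^v_{[u]}$, and $a^K=-DV_l\,c_{ij}$ if $K_{[u]}=d^{ij}_{[u]}B^l_{[u]}$. These vector fields are bounded and Lipschitz.

**Step 2: summation.** By (14), the path $u\mapsto\tilde a^K_u(z_u)$ is $\prec1$, and its $\beta$-Hölder seminorm is $\prec1+\|z\|_\gamma$. Sum (18) and use (17), (4) and (H2):
$$\|z-I\|_\gamma\prec h^{\varepsilon_1}\|z\|_\gamma+h^{r+\varepsilon_2}(1+\|z\|_\gamma)+h^{4\beta-1}\prec h^{\varepsilon_*}\big(\|z\|_\gamma+h^r\big). \tag{19}$$
Hence $\|z\|_\gamma\prec h^r+h^{\varepsilon_*}\|z\|_\gamma$. Each increment in (18) is $\prec1$, so $\|z\|_\gamma\prec h^{-1}$. Iterating $k$ times gives $\|z\|_\gamma\prec h^r+h^{k\varepsilon_*-1}$. With a fixed large $k$, and then by (19),
$$\|z\|_\gamma\prec h^r,\qquad\|z-I\|_\gamma\prec h^{r+\varepsilon_*}.$$

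**Step 3: pushing forward.** Let $u$ be the last grid point with $u\le t$, so that $I_t=I_u$. Since $z_0=\xi$, (11) gives
$$\phi_t(z_u)-Y_t-J_tI_t=\big[\phi_t(z_u)-\phi_t(\xi)-J_t(z_u-\xi)\big]+J_t(z_u-\xi-I_u)\prec h^{2r}+h^{r+\varepsilon_*}.$$
If $t=u$, then $\phi_t(z_u)=\hat Y_t$. For general $t$, (H4) and (12) give
$$\hat Y_t-\phi_t(z_u)=\hat Y_t-\phi_{u,t}(\hat Y_u)\prec h^{2\beta}.$$
Both claims follow, because $r+\varepsilon_*\le4\beta-1\le\min(2r,2\beta)$. ∎

**Proof of Theorem A.** Let $g\in C_b^2$ and $f_t=\tilde g_t(z_t)-\tilde g_t(\xi)$. Then $f_0=0$, and (14) and (15) give, on the grid,
$$f_{s,t}=\big[\tilde g_t(z_t)-\tilde g_t(z_s)\big]+\big[(\tilde g_t-\tilde g_s)(z_s)-(\tilde g_t-\tilde g_s)(\xi)\big]\prec|z_{s,t}|+(t-s)^H|z_s-\xi|. \tag{20}$$
So $\|f\|_\beta\prec\|z\|_\beta$. Take $g=c$. Then (4) and (H3) give
$$\|S\|_\beta\le\|S\|_{1-\beta}\prec h^{\varepsilon_1}\|z\|_\beta .$$
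Apply Proposition 3 with $\gamma=\beta$. ∎

## 5. Fractional Brownian motion: proof of Theorem B

We apply Proposition 3 with $\beta=H$, $\gamma=\frac12$ and $\varepsilon_1=\varepsilon_2=r$. Then $r+\varepsilon_*=4H-1$. We must check (H1), (H4), (H2) and (17).

### 5.1 One-step expansions

Lemma 2 gives $d_{[u]}\prec h^{2H}$. It also gives (H1) and (H4) for the three explicit schemes, with $W_v=0$.

For Crank–Nicolson, all terms in (H1) and (H4) are $\prec1$ off $\Omega_m$. By (5) we may therefore work on $\Omega_m$. Put $\Delta=\hat Y_t-\hat Y_u$. Evaluate vector fields at $\hat Y_u$ and increments of $B$ on $[u,t]$.

From (2) we get $\Delta\prec h^H$, and then $\Delta=V_iB^i+O_\prec(h^{2H})$, which is (H4). For $t=u+h$, Taylor expansion of (2), with $h\le h^{2H}$, gives
$$\Delta=V_iB^i+V_0h+\tfrac12DV_l[\Delta]B^l+\tfrac14D^2V_l[\Delta,\Delta]B^l+\tfrac12DV_0[\Delta]h+O_\prec(h^{4H}).$$
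One substitution yields $\Delta=V_iB^i+V_0h+\frac12V_{ij}B^iB^j+O_\prec(h^{3H})$. A second yields
$$\hat\epsilon_{[u]}=\tfrac14V_{ijl}B^iB^jB^l+\tfrac12(V_{0i}+V_{i0})hB^i+O_\prec(h^{4H}).$$
This is (H1), since $hB^i=B^{0i}+B^{i0}$ and $B^iB^jB^l$ is the sum of $B^v$ over the six permutations $v$ of $ijl$.

### 5.2 Unweighted sums

Let $\mathcal H\subset L^2(\mathbb P)$ be the Gaussian space of $B$. Let $\mathcal H_u$ be the closed span of the increments of $B$ inside $[u,u+h]$.

**Lemma 4.** If $k_u\in\mathcal H_u$, then $\|\sum_uk_u\|^2\le2\sum_u\|k_u\|^2$.

*Proof.* By independence of the components we may take $\nu=1$. By density we may assume that all $k_u$ are linear combinations of the increments $\zeta_1,\zeta_2,\dots$ of $B$ along one partition of $[0,1]$ refining $D_m$, each $k_u$ using only its own cell.

Put $\rho_{pq}=\mathbb E\zeta_p\zeta_q$. Concavity of $t^{2H}$ gives $\rho_{pq}\le0$ for $p\ne q$. The row sums $\rho_p=\mathbb E\zeta_pB_1$ are nonnegative, because $\mathbb EB_tB_1=\frac12(t^{2H}+1-(1-t)^{2H})$ is increasing. Hence
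$$\Big\|\sum_pa_p\zeta_p\Big\|^2=\sum_p\rho_pa_p^2+\sum_{p<q}|\rho_{pq}|(a_p-a_q)^2 .$$
The coefficient vectors of the $k_u$ have disjoint supports. So each square on the right involves at most two of them. Apply $(x+y)^2\le2x^2+2y^2$ to each square. ∎

Let $\mathcal I_q$ be the multiple Wiener integral on $\mathcal H^{\otimes q}$. We use three textbook facts [NP, Chapter 2]:

- $\|\mathcal I_q(k)\|_{L^2}^2\le q!\|k\|^2$, with equality for symmetric $k$.
- $\zeta\,\mathcal I_2(k)=\mathcal I_3(k\otimes\zeta)+2\mathcal I_1(k\otimes_1\zeta)$ for symmetric $k$ and $\zeta\in\mathcal H$, where $\otimes_1$ is contraction in one variable.
- All $L^p$ norms, $2\le p<\infty$, are equivalent on a finite sum of chaoses.

Expanding the last $q-1$ tensor factors in an orthonormal basis, Lemma 4 gives
$$\Big\|\sum_u\mathcal I_q(k_u)\Big\|_{L^2}^2\le2\,q!\sum_u\|k_u\|^2\qquad\text{for }k_u\in\mathcal H_u\otimes\mathcal H^{\otimes(q-1)}. \tag{21}$$

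**Lemma 5.** Put $\mathbb D_{s,t}=\sum_{s\le u<t}B_{s,u}\otimes d_{[u]}$. On the grid, for $K\in\mathcal K$,
$$d_{s,t}\prec h^r(t-s)^{1/2},\qquad\mathbb D_{s,t}\prec h^r(t-s)^{1/2+H},\qquad K_{s,t}\prec h^{3H-1/2}(t-s)^{1/2}.$$

*Proof.* By (T1), $d^{ij}_{[u]}$ is an $L^2$ limit of even polynomials of degree at most 2 in elements of $\mathcal H_u$. It is centred, since $\mathbb E\mathbb B_{[u]}=\frac12\mathbb E[B_{[u]}\otimes B_{[u]}]$. Likewise $K_{[u]}$ is a limit of odd polynomials of degree at most 3. Therefore
$$d^{ij}_{[u]}=\mathcal I_2(k_u),\qquad K_{[u]}=\mathcal I_1(k'_u)+\mathcal I_3(k''_u),$$
with symmetric kernels in tensor powers of $\mathcal H_u$. By scaling and stationarity of increments, $\|k_u\|\le Ch^{2H}$ and $\|k'_u\|+\|k''_u\|\le Ch^{3H}$. For the words $0i$ and $i0$ this uses $h^{1+H}\le h^{3H}$.

By the product formula, $B^l_{s,u}d^{ij}_{[u]}$ has the kernels $k_u\otimes B^l_{s,u}$ and $2k_u\otimes_1B^l_{s,u}$. Both have their first factor in $\mathcal H_u$, and both have norm at most $Ch^{2H}(t-s)^H$.

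Each of the three sums has $(t-s)/h$ terms. So (21) gives the stated bounds in $L^2$, hence in every $L^p$. The union bound finishes the proof. ∎

Since $t-s\ge h$, we have $h^{3H-1/2}(t-s)^{1/2}\le h^{2r}(t-s)^{1-H}$. Thus (H2) holds with $\varepsilon_2=r$.

### 5.3 Weighted sums

Suppose that grid paths $f,f'$ satisfy, for some random $M\ge0$ that may depend on $m$,
$$|f_t|+|f'_t|\prec M,\qquad f'_{s,t}\prec M(t-s)^H,\qquad f_{s,t}-f'_sB_{s,t}\prec M(t-s)^{1/2}. \tag{22}$$
Put $A_{s,t}=f_sd_{s,t}+f'_s\mathbb D_{s,t}$. Then $A_{u,u+h}=f_ud_{[u]}$. By Lemma 5, $A_{s,t}\prec Mh^r(t-s)^{1/2}$ and
$$\delta A_{s,u,t}=-(f_{s,u}-f'_sB_{s,u})d_{u,t}-f'_{s,u}\mathbb D_{u,t}\prec Mh^r(t-s),$$
where we used $2H\ge\frac12$. By (3),
$$\Big\|\sum_{u<\cdot}f_ud_{[u]}\Big\|_{1/2}\prec Mh^r. \tag{23}$$

We apply this twice, noting that $c\in C_b^3$ and $c'\in C_b^2$.

First take $f_t=\tilde c_t(\xi)$ and $f'_t=\tilde c'_t(\xi)$. By (14)–(16), condition (22) holds with $M=1$. Hence $\|I\|_{1/2}\prec h^r$.

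Next take $f_t=\tilde c_t(z_t)-\tilde c_t(\xi)$, $f'_t=\tilde c'_t(z_t)-\tilde c'_t(\xi)$ and $M=\|z\|_{1/2}$. The first bound in (22) follows from (14), and the second from (20) with $g=c'$. For the third, put $\Gamma=\tilde c_t-\tilde c_s-\tilde c'_sB_{s,t}$. By (14) and (16),
$$f_{s,t}-f'_sB_{s,t}=\big[\tilde c_t(z_t)-\tilde c_t(z_s)\big]+\big[\Gamma(z_s)-\Gamma(\xi)\big]\prec M(t-s)^{1/2}+M(t-s)^{2H},$$
which suffices. Hence $\|S\|_{1/2}\prec h^r\|z\|_{1/2}$.

This proves (17), and Proposition 3 gives $\sup_{[0,1]}|R|\prec h^{4H-1}$.

### 5.4 Sharpness

Take $n=\nu=1$, $\xi=1$ and the Milstein scheme, so that $R=\hat Y-Y$.

For $H<\frac12$, let $b=0$ and let $\sigma\in C_b^\infty$ satisfy $\sigma(y)=y$ on $[\frac14,4]$; compare [GN]. The event $\{\sup|B|<1\}$ has positive probability. On it $Y=e^B$, and by the bound just proved $\hat Y$ stays in $(\frac14,4)$ for large $m$. With $x_u=B_{[u]}$,
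$$\log\frac{\hat Y_1}{Y_1}=\sum_u\Big(\log\big(1+x_u+\tfrac12x_u^2\big)-x_u\Big)=\sum_u\Big(-\frac{x_u^3}6+\frac{x_u^4}8+O(|x_u|^5)\Big).$$
As in Lemma 5, (21) gives $\sum x_u^3\prec h^{3H-1/2}$ and $\sum(x_u^4-3h^{4H})\prec h^{4H-1/2}$. Also $\sum|x_u|^5\prec h^{5H-1}$. All three exponents exceed $4H-1$. So $h^{1-4H}R_1\to\frac38Y_1\ne0$ almost surely on this event.

For $H=\frac12$, let $\sigma=0$ and let $b\in C_b^\infty$ satisfy $b(y)=y$ on $[\frac14,4]$. Then $R_1=(1+h)^{1/h}-e\sim-eh/2$, and $4H-1=1$.

This completes the proof of Theorem B. ∎
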